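\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\Bbf{\mathbf{B}}
\def\Pcal{\mathcal{P}}
\def\Rbb{\mathbb{R}}
\def\Sbb{\mathbb{S}}
\def\ov{\overline}
\def\Ra{\Rightarrow}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{All-coherent zonotopes via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edman, Jiradilok, Liu, and McConville determined the zonotopes on which every cellular string is coherent, and showed that this property can be recognized from the monotone paths or from the topology of the Baues poset. We give a short, self-contained proof of their theorem. The functional that selects a given string is read off from the absorption probabilities of a random walk on its cells, so the members of the classification need not be examined separately. The homotopy theorem of Billera, Kapranov, and Sturmfels is not used.
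\end{abstract}

\maketitle

\section{Introduction}

A generic linear functional $\pi$ on a polytope $Z$ directs its edges from a lowest vertex toward a highest one. The directed paths between these vertices are the \emph{monotone paths}. Allowing faces of any positive dimension as steps gives the \emph{cellular strings}, which form the \emph{Baues poset} $\omega(Z,\pi)$ under refinement. A string is \emph{coherent} if a second functional selects it by minimization on each fiber of $\pi$, and $(Z,\pi)$ is \emph{all-coherent} if every string arises in this way. Precise definitions appear in Section~\ref{sec_strings}.

Billera and Sturmfels \cite{BS} identified the coherent strings with the faces of a fiber polytope. Let $\ov{\omega}(Z,\pi)$ be the Baues poset without its maximum, the trivial string $(Z)$. Billera, Kapranov, and Sturmfels \cite{BKS} proved that this poset has the homotopy type of a sphere, although it need not be homeomorphic to one. For zonotopes, Edman's thesis \cite{Edman} began the classification of the all-coherent pairs, and Edman, Jiradilok, Liu, and McConville \cite{EJLM} completed it. Our purpose is to simplify the proof of their theorem.

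The lines spanned by the generators of a zonotope $Z$ meet the hyperplane $\pi=1$ in a finite set $\Pcal$, the \emph{affine model} of $(Z,\pi)$. By a \emph{vertex} of $\Pcal$ we mean a vertex of $\conv\Pcal$. Call $\Pcal$ \emph{tame} if
\begin{itemize}
\item[(S)] $\conv\Pcal$ is a simplex, and
\item[(L)] the line through any two non-vertices of $\Pcal$ contains a vertex.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{EJLM}}]\label{thm_main}
For a zonotope $Z$ and a generic linear functional $\pi$, with affine model $\Pcal$, the conditions below are equivalent.
\begin{enumerate}
\item\label{m1} Every cellular string is coherent.
\item\label{m2} $\omega(Z,\pi)$ is isomorphic to the poset of nonempty faces of a polytope.
\item\label{m3} The order complex of $\ov{\omega}(Z,\pi)$ is a simplicial sphere.
\item\label{m4} Every monotone path is coherent.
\item\label{m5} The oriented matroid of $\Pcal$ is obtained by adding zero or more coloops to one of $\emptyset$, $U_{2,n}$, $E_{r,m}$, $\tilde E_{r,m}$, $R_3$ (see Section~\ref{subsec_list}).
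\item\label{m6} $\Pcal$ is tame.
\end{enumerate}
\end{theorem}

We have added (\ref{m6}) to the statement because the proof is organized around it. Proposition~\ref{prop_tame} shows that (\ref{m6}) implies (\ref{m1}), and the implications (\ref{m1})$\Ra$(\ref{m2})$\Ra$(\ref{m3}) and (\ref{m1})$\Ra$(\ref{m4}) are immediate. Section~\ref{subsec_obstruction} shows that (\ref{m3}) and (\ref{m4}) both fail when (\ref{m6}) does. The list in (\ref{m5}) enters only in Section~\ref{sec_classification}, as a description of the tame sets. Apart from basic facts about polytopes, spheres, and finite Markov chains, we use only the Borsuk--Ulam theorem.

The original proof establishes all-coherence for the members of the list individually. It uses a three-case computation for an infinite family, an inspection of $R_3$, a lemma on coloops, and a lemma from \cite{Edman} that passes from paths to strings. Proposition~\ref{prop_tame}, our main new step, replaces all of these with one construction. Its use of averaging equations and a maximum principle is in the spirit of Tutte's spring embedding \cite{Tutte}. The original proof also relies on \cite{BKS} to handle (\ref{m3}); we use an explicit antipodal map instead.

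Several ideas are retained from \cite{EJLM}, whose numbering we take from the arXiv version. Properties (S) and (L) occur there as necessary conditions (Claims 5.4 and 5.5). Our obstructing strings are modeled on the ones in those claims, though built more directly, and the statistic we call the excess, with its use in producing long chains, comes from their Proposition 4.5. Everything we need is proved below.

\section{Cellular strings and affine models}\label{sec_strings}

This section translates strings into ordered partitions of $\Pcal$. The translation is known; see \cite[Lemma 3.2 and Section 5.1]{EJLM}, and also Padrol and Philippe \cite{PP}, who call the resulting partitions pseudo-sweeps and the coherent ones sweeps.

\subsection{Ordered partitions}

Let $Z\subseteq\Rbb^{d+1}$ be a full-dimensional zonotope, and let $\pi$ be \emph{generic}, that is, nonconstant on every edge. Take one generator for each edge direction. After a translation,
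\[
Z=\sum_{p\in\Pcal}[0,m_pp],\qquad m_p>0,
\]
where $\Pcal$ affinely spans the $d$-dimensional space $H=\pi^{-1}(1)$. The acyclic oriented matroid of $(Z,\pi)$ is that of $\Pcal$. We identify linear functionals on $\Rbb^{d+1}$ with affine functions on $H$.

A \emph{cellular string} is a sequence $(F_1,\dots,F_l)$ of faces of positive dimension such that $F_1$ contains the $\pi$-lowest vertex of $Z$, the highest vertex of $F_i$ is the lowest vertex of $F_{i+1}$, and $F_l$ contains the highest vertex of $Z$. It is \emph{proper} if $l\geq2$, and it is a \emph{monotone path} if all $F_i$ are edges. One string lies below another in $\omega(Z,\pi)$ if each face of the first is contained in a face of the second. A functional $\psi$ \emph{selects} the string formed by the preimages in $Z$ of the lower edges of the possibly degenerate polygon $(\pi,\psi)(Z)$. These faces consist of the points that minimize $\psi$ within their fibers. The strings selected by functionals are the \emph{coherent} ones.

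\begin{lemma}\label{lem_dictionary}
The poset $\omega(Z,\pi)$ is isomorphic to the refinement poset of those ordered partitions $\Bbf=(B_1,\dots,B_l)$ of $\Pcal$ that admit affine functions $f_1,\dots,f_l$ with
\begin{equation}\label{eq_cut}
f_i<0\text{ on }B_j\ (j<i),\qquad f_i=0\text{ on }B_i,\qquad f_i>0\text{ on }B_j\ (j>i).
\end{equation}
Monotone paths correspond to partitions into singletons. The string selected by $\psi$ corresponds to the level sets of $\psi$ on $\Pcal$, listed by increasing value. The coherent strings form a poset isomorphic to that of the nonempty faces of a polytope.
\end{lemma}

\begin{proof}
The face of $Z$ minimizing a functional $f$ is
\[
Z^f=\sum_{f(p)<0}m_pp+\sum_{f(p)=0}[0,m_pp].
\]
Its lowest and highest vertices are the sums of $m_pp$ over the subsets $\{f<0\}$ and $\{f\leq0\}$ of $\Pcal$, and a vertex of $Z$ is such a sum for only one subset. Thus faces $Z^{f_1},\dots,Z^{f_l}$ of positive dimension form a string exactly when
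\[
\{f_1<0\}=\emptyset,\qquad \{f_i\leq0\}=\{f_{i+1}<0\},\qquad \{f_l\leq0\}=\Pcal.
\]
This is \eqref{eq_cut} for $B_i=\{f_i=0\}$. We have $Z^f\subseteq Z^g$ exactly when $f$ has the sign of $g$ at each point of $\Pcal$ where $g\neq0$, so the order on strings is refinement. The slopes of the lower edges of $(\pi,\psi)(Z)$ are the values $c$ of $\psi$ on $\Pcal$, and the edge of slope $c$ has preimage $Z^{\psi-c\pi}$. This identifies the string selected by $\psi$. That string records precisely the signs of the differences $\psi(p)-\psi(q)$. So does the face minimizing $\psi$ on the zonotope $\sum_{p,q\in\Pcal}[p,q]$, and refinement corresponds to inclusion of these faces.
\end{proof}

From now on a \emph{string} is such a partition, and the $f_i$ are functions as in \eqref{eq_cut}.

\subsection{Constructing strings}

We need two ways of producing strings. The first amounts to changing the hyperplane at infinity, as in \cite[Section 6]{PP}.

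\begin{lemma}\label{lem_construct}
Let $f,h,\phi$ be affine functions with $h>0$ on $\Pcal$. List all level sets by increasing value.
\begin{itemize}
\item[(a)] The level sets of $f/h$ on $\Pcal$ form a string.
\item[(b)] Splitting a block of a string into the level sets of $\phi$ gives a string.
\end{itemize}
\end{lemma}

\begin{proof}
For the level set of value $c$, use $f-ch$ in (a). In (b), use $f_i+\varepsilon(\phi-c)$ with small $\varepsilon>0$, where $B_i$ is the block being split; the other blocks keep their functions.
\end{proof}

\section{The all-coherence property}

We first construct a selecting functional for any string of a tame set. We then show that a set which is not tame has a string that rules out both (\ref{m3}) and (\ref{m4}).

\subsection{A maximum principle}

When $\conv\Pcal$ is a simplex, we may prescribe an affine function freely at the vertices, and its values elsewhere are averages. We use these averages as the transition rule of a random walk.

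\begin{proposition}\label{prop_tame}
If $\Pcal$ is tame, then every string is coherent.
\end{proposition}

\begin{proof}
The trivial string is selected by $0$, so let $(B_1,\dots,B_l)$ be proper. Let $V_i$ be the set of vertices lying in $B_i$. Call $i$ \emph{constrained} if $B_i\not\subseteq\conv V_i$. In that case fix $a_i\in B_i\setminus\conv V_i$, necessarily a non-vertex, and let $w_{ij}$ be the sum of its barycentric coordinates at the vertices in $V_j$. Since $w_{ii}<1$ and $f_i(a_i)=0$, condition \eqref{eq_cut} gives
\begin{equation}\label{eq_both}
w_{ij}>0\text{ for some }j<i\qquad\text{and}\qquad w_{ij}>0\text{ for some }j>i.
\end{equation}
In particular $1<i<l$. For each unconstrained $i$ with $1<i<l$, put $w_{i,i-1}=w_{i,i+1}=\frac12$ and $w_{ij}=0$ otherwise, so that \eqref{eq_both} holds again.

Consider the walk on $\{1,\dots,l\}$ that moves from $i$ to $j$ with probability $w_{ij}$ and stops on reaching $1$ or $l$. Let $t_i$ be the probability that the walk started at $i$ stops at $l$. By \eqref{eq_both}, either end can be reached from any $i$ with $1<i<l$. Hence
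\begin{equation}\label{eq_harmonic}
t_1=0,\qquad t_l=1,\qquad 0<t_i=\sum_jw_{ij}t_j<1\quad\text{for }1<i<l.
\end{equation}
By (S), there is an affine function $\psi$ equal to $t_i$ on $V_i$ for every $i$. We show that $\psi$ selects the string.

\smallskip
\emph{The function $\psi$ equals $t_i$ on $B_i$.} This is clear for unconstrained $i$. For constrained $i$, we have $\psi(a_i)=\sum_jw_{ij}t_j=t_i$. If $b$ is another non-vertex in $B_i$, then by (L) the line $a_ib$ contains a vertex $v$. As $f_i$ vanishes on this line, $v\in V_i$. Thus $\psi(v)=t_i=\psi(a_i)$, which forces $\psi(b)=t_i$.

\smallskip
\emph{The sequence $t_1,\dots,t_l$ is strictly increasing.} Suppose not. Choose $i<j$ to maximize $t_i-t_j$ and, subject to this, to maximize $j-i$. Then $t_i\geq t_j$, so $1<i<j<l$ by \eqref{eq_harmonic}. The choice of the pair also gives
\begin{equation}\label{eq_extreme}
t_k<t_i\ \ (k<i),\qquad t_j\leq t_k\leq t_i\ \ (i\leq k\leq j),\qquad t_k>t_j\ \ (k>j).
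\end{equation}
Therefore neither $t_i$ nor $t_j$ is the mean of its two neighbors, and both $i$ and $j$ are constrained. By (L), the line $a_ia_j$ contains a vertex $v$, say $v\in B_k$. Being a vertex, $v$ is outside the segment $[a_i,a_j]$. If $a_i$ lies between $v$ and $a_j$, then $f_i(a_j)>0=f_i(a_i)$ gives $f_i(v)<0$, so $k<i$. On the other hand, $\psi(a_j)\leq\psi(a_i)$ gives $t_k=\psi(v)\geq t_i$. If $a_j$ lies between $a_i$ and $v$, the same reasoning with $f_j$ gives $k>j$ and $t_k\leq t_j$. Both conclusions contradict \eqref{eq_extreme}.
\end{proof}

\begin{example}
In Figure~\ref{fig_R3}, each $a_i$ is the midpoint of $v_i$ and $a_{i+1}$, with indices modulo $3$. Equivalently, $a_i=(4v_i+2v_{i+1}+v_{i+2})/7$. Consider the monotone path $(v_1,a_1,v_2,a_2,a_3,v_3)$. The walk moves from an inner point to a vertex according to these coordinates, and from $v_2$ to $a_1$ or $a_2$ with equal probability. Solving \eqref{eq_harmonic} gives the increasing values $0,\frac14,\frac38,\frac12,\frac58,1$.
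\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\coordinate (v1) at (0,0);
\coordinate (v2) at (7,0);
\coordinate (v3) at (3.5,5.6);
\coordinate (a1) at (2.5,.8);
\coordinate (a2) at (5,1.6);
\coordinate (a3) at (3,3.2);
\draw (v1)--(v2)--(v3)--cycle;
\draw[dashed] (v1)--(a2) (v2)--(a3) (v3)--(a1);
\foreach \p in {v1,v2,v3,a1,a2,a3} \fill (\p) circle (3.5pt);
\node[left] at (v1) {$v_1$};
\node[right] at (v2) {$v_2$};
\node[above] at (v3) {$v_3$};
\node[below] at (a1) {$a_1$};
\node[below] at (a2) {$a_2$};
\node[above right] at (a3) {$a_3$};
\end{tikzpicture}
\caption{\label{fig_R3}A tame set of type $R_3$}
\end{figure}

\subsection{Strings of large excess}\label{subsec_obstruction}

Define the \emph{excess} of a string by
\[
\ex(\Bbf)=\sum_{i}\dim\aff B_i.
\]

\begin{lemma}\label{lem_excess}
If $\Pcal$ is not tame, then it has a proper string of excess at least $d$.
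\end{lemma}

\begin{proof}
In each case we apply Lemma~\ref{lem_construct}(a). Write $Q=\conv\Pcal$.

Suppose that (S) fails. Some vertex $a$ then lies in the affine hull of the others, so a facet $G$ that misses $a$ must miss a second vertex $b$. Choose affine functions $f,h_a,h_b$ that are nonnegative on $Q$ and vanish there exactly on $G$, $\{a\}$, $\{b\}$, respectively. Scale them so that $h_a(b)=f(b)$ and $h_b(a)=f(a)$, and put $h=h_a+h_b$, which is positive on $\Pcal$. Then $f/h$ equals $0$ on $G$ and $1$ at $a$ and $b$. The resulting string is proper, with excess at least $(d-1)+1$.

Suppose that (S) holds but the line through two non-vertices $a,b$ contains no vertex. A generic affine function $f$ vanishing on this line is nonzero at all $d+1$ vertices. Since $f(a)=0$, it is negative at $k$ of them for some $1\leq k\leq d$. Let $h$ be the affine function with $h(v)=|f(v)|$ at each vertex $v$. Then $f/h$ equals $-1$ at $k$ vertices, $0$ at $a$ and $b$, and $1$ at the other $d+1-k$ vertices. The resulting string is proper, with excess at least $(k-1)+1+(d-k)$.
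\end{proof}

\begin{proposition}\label{prop_path}
If some proper string has excess at least $d$, then some monotone path is incoherent.
\end{proposition}

\begin{proof}
Let $(B_1,\dots,B_l)$ be such a string. For each $i$, choose a linearly independent set $U_i$ of $\dim\aff B_i$ differences of points of $B_i$. Also take $u_0=q-p$ with $p\in B_1$ and $q\in B_l$. This is a list of at least $d+1$ vectors in the $d$-dimensional space $\ker\pi$, so it satisfies a nontrivial linear relation. Negating the relation, and then individual members of the $U_i$, as necessary, we may assume that all coefficients are nonnegative.

By independence, there is a functional $\phi_i$ that is positive on $U_i$, and after a perturbation it is also injective on $B_i$. Split each $B_i$ by $\phi_i$, using Lemma~\ref{lem_construct}(b). In the resulting monotone path, every vector on our list is a later point minus an earlier one. A functional selecting this path would be positive on all of these vectors, which the relation forbids.
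\end{proof}

For the topological condition we use the Borsuk--Ulam theorem in the following form: a continuous map $g:\Sbb^d\to\Rbb^d$ with $g(-y)=-g(y)$ has a zero \cite[Theorem 2.1.1]{Matousek}.

\begin{proposition}\label{prop_sphere}
If some proper string has excess at least $d$, then the order complex $X$ of $\ov{\omega}(Z,\pi)$ is not homeomorphic to a sphere.
\end{proposition}

\begin{proof}
A string of positive excess has a block $B$ with at least two points. Split $B$ by a function whose minimum on $\conv B$ is attained exactly on a facet of $\conv B$. This strictly refines the string and lowers the excess by at most one. We can do so $d$ times starting from the given string, so $\dim X\geq d$.

Reversing the order of the blocks defines a simplicial involution $\nu$ of $X$. Define $\beta:X\to\ker\pi\cong\Rbb^d$ on proper strings by
\[
\beta(B_1,\dots,B_l)=(\text{barycenter of }B_l)-(\text{barycenter of }B_1),
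\]
and extend affinely over each simplex. Then $\beta\circ\nu=-\beta$. If $(B_1,\dots,B_l)$ is the coarsest string in a chain, then every string in the chain has its first block in $B_1$ and its last block in $B_l$. Hence $f_1\circ\beta>0$ on the corresponding simplex, and so $\beta$ has no zero.

Suppose that $X$ is a sphere. As $\dim X\geq d$, every map $\Sbb^{k-1}\to X$ with $1\leq k\leq d$ extends over the $k$-ball. A standard induction \cite[Section 5.3]{Matousek} now gives a continuous $g:\Sbb^d\to X$ with $g(-y)=\nu g(y)$. Namely, start with any such map on $\Sbb^0$; given it on the equator of $\Sbb^k$, extend it over the upper hemisphere, and let the symmetry define it on the lower one. The map $\beta\circ g$ contradicts the Borsuk--Ulam theorem.
\end{proof}

\section{Classification}\label{sec_classification}

It remains to match the tame sets with the list from \cite{EJLM}.

\subsection{The tame sets}\label{subsec_list}

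A \emph{coloop} is a point outside the affine hull of the other points. The configurations named in Theorem~\ref{thm_main} are as follows.

\begin{itemize}
\item $U_{2,n}$ consists of $n$ collinear points.
\item $E_{r,m}$, for $r\geq3$, consists of the $r$ vertices of a simplex and $m$ interior points on one line through a vertex.
\item $\tilde E_{r,m}$ is the variant in which one of the $m$ points is on the boundary.
\item $R_3$ consists of the vertices $v_1,v_2,v_3$ of a triangle and non-collinear points $a_1,a_2,a_3$, with $a_i$ strictly between $v_i$ and $a_{i+1}$ (indices modulo $3$).
\end{itemize}

In \cite{EJLM}, $R_3$ is specified by a drawing of one such set. All such sets have the same oriented matroid. Indeed, in the affine basis $a_1,a_2,a_3$ we have $v_i=(1+s_i)a_i-s_ia_{i+1}$ with $s_i>0$. Up to a fixed sign, the determinant of any three of the six points is $0$, a possibly empty product of factors $s_i$ and $1+s_i$, or $\prod(1+s_i)-\prod s_i$. Its sign therefore does not depend on the $s_i$.

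\begin{proposition}\label{prop_list}
Conditions (\ref{m5}) and (\ref{m6}) of Theorem~\ref{thm_main} are equivalent.
\end{proposition}

\begin{proof}
Tameness depends only on the oriented matroid. Each listed set is tame, and adding a coloop preserves (S) and (L). Conversely, let $\Pcal$ be tame, let $\sigma=\conv\Pcal$, and let $A$ be the set of non-vertices. If a face of $\sigma$ contains $A$, then all vertices outside that face are coloops. If $A=\emptyset$, every point is a coloop.

Suppose that $A$ is nonempty and collinear. By (L), or trivially if $|A|=1$, it lies on a line through a vertex $v$. This line meets $\sigma$ in a segment $[v,x]$, with $x$ on the facet opposite $v$. Let $\tau$ be the smallest face containing the segment. If $\tau$ is an edge, then $\Pcal\cap\tau$ is $U_{2,n}$. Otherwise it is $\tilde E_{r,m}$ or $E_{r,m}$, according as $x\in\Pcal$ or not.

Suppose now that $A$ is not collinear. For each pair in $A$, choose a vertex on the line through the pair. It lies outside their segment, so we may direct the pair toward it: write $a\to c$ if $c$ is between $a$ and the chosen vertex. This makes $A$ a tournament. For a non-collinear triple in $A$, the three chosen vertices are distinct, since the three lines meet only at non-vertices. These vertices span the plane of the triple, so the triple lies in the triangular face of $\sigma$ that they determine.

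We claim that \emph{three points $a,b,c$ with $a\to c$ and $b\to c$ are collinear}. If they are not, let $v$ be the chosen vertex on the line $ab$. The vertices chosen on $ac$ and $bc$ lie beyond $c$, hence strictly on the same side of the line $ab$. That line therefore meets the triangular face only in $v$, although both $a$ and $b$ belong to the face. This proves the claim.

Any four points of $A$ span six arrows. Either one point receives three of them or two points receive two each, so at least two of the four triples have a sink. By the claim, these triples are collinear, and hence so are the four points. As $A$ is not collinear, it follows that $|A|=3$. By the claim again, $A$ is a directed cycle, which we label so that $a_{i+1}\to a_i$. Together with the three chosen vertices, it forms $R_3$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
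Proposition~\ref{prop_tame} gives (\ref{m6})$\Ra$(\ref{m1}), and (\ref{m1})$\Ra$(\ref{m4}) is trivial. Lemma~\ref{lem_dictionary} gives (\ref{m1})$\Ra$(\ref{m2}). Under (\ref{m2}), the order complex in (\ref{m3}) is the barycentric subdivision of the boundary of a polytope, hence a sphere (the empty sphere if the polytope is a point). If (\ref{m6}) fails, then Lemma~\ref{lem_excess} and Propositions~\ref{prop_path} and~\ref{prop_sphere} show that (\ref{m4}) and (\ref{m3}) fail. Finally, (\ref{m5}) is equivalent to (\ref{m6}) by Proposition~\ref{prop_list}.
\end{proof}

\end{document}
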